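\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\IM}[2]{\equiv^{\mathrm{IM}}_{#1,#2}}
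\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Limitations of Homomorphism Indistinguishability\\ and Game Comonads via Branchwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lichter, Pago, and Seppelt (CSL 2024) proved that invertible-map equivalence (IM), the equivalence relation of $k$-variable linear-algebraic logic, is not a homomorphism indistinguishability relation when $k\geq 6$ and all primes are admitted. We prove this for every $k\geq2$ and every non-empty set of primes, which is the whole range in which it is true. The result follows from an optimal bound: if IM-equivalence with $k$ variables determines the number of homomorphisms from a graph $F$, then $F$ has branchwidth at most $k$. For this we give a short proof that Duplicator wins the invertible-map game on suitable Cai--F\"urer--Immerman graphs over \emph{every} base graph of branchwidth greater than $k$. We also show that no comonad, of finite rank or not, characterises IM-equivalence on structures with four binary relations.
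\end{abstract}

\section{Introduction}

A logic with boundedly many variables approximates graph isomorphism by identifying the graphs that its sentences cannot separate. Often the same approximation arises from counting homomorphisms. For a graph class $\cF$, two graphs are \emph{homomorphism indistinguishable} over $\cF$ if each $F\in\cF$ has equally many homomorphisms to both. The graphs of treewidth less than $k$ yield equivalence in the $k$-variable counting logic $\mathcal C^k$ \cite{Dvorak,DGR}, and the planar graphs yield quantum isomorphism \cite{MR}. The relations arising in this way have recently been axiomatised \cite{Axioms}.

Counting logic cannot solve linear equations over finite fields \cite{CFI,ABD}. This led to rank logic \cite{DGHL} and to the stronger \emph{linear-algebraic logic} \cite{DGP}. With $k$ variables and with operators over fields whose characteristic lies in a set $Q$ of primes, the latter induces the \emph{invertible-map equivalence} $\IM kQ$. Lichter, Pago, and Seppelt \cite{LPS} showed that $\IM k\bbP$, where $\bbP$ is the set of all primes, is not a homomorphism indistinguishability relation for $k\geq 6$. We settle all values of $k$ and $Q$, and also every relation between IM-equivalence and a single rank test. The \emph{$p$-rank} of a graph is the rank of its adjacency matrix over $\bbF_p$.

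\begin{theorem}\label{thm:main}
For every $k\geq2$ and every non-empty $Q\subseteq\bbP$, the relation $\IM kQ$ is not a homomorphism indistinguishability relation. More generally, if an equivalence relation on graphs is implied by $\IM k\bbP$ for some $k$ and preserves the $p$-rank for some prime $p$, then it is not a homomorphism indistinguishability relation.
\end{theorem}

For $k\leq1$ or $Q=\emptyset$, the game defining $\IM kQ$ only compares numbers of vertices, that is, homomorphism counts from $K_1$. So the range of parameters cannot be enlarged. The second statement covers, for instance, rank logic over a single prime and the restriction of these logics to one-dimensional interpretations.

The proof in \cite{LPS} constructs one planar graph for each $k$ whose homomorphism count is not preserved by $\IM k\bbP$, and then applies a theorem of Seppelt \cite{Seppelt} on quantum isomorphism. This leaves open how complex a graph with preserved homomorphism count can be. We deduce Theorem~\ref{thm:main} from the following answer.

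\begin{theorem}\label{thm:width}
Let $k\geq2$ and let $F$ be a graph.
\begin{enumerate}
\item If $F$ has branchwidth greater than $k$, then there are graphs $H\IM k\bbP H'$ with $\hom(F,H)\neq\hom(F,H')$.
\item If $F$ has at most $\lfloor 3k/2\rfloor$ vertices, then there are no such graphs.
\end{enumerate}
Hence, among the graphs whose homomorphism count is preserved by $\IM k\bbP$, the largest branchwidth is exactly $k$ and the largest treewidth is exactly $\lfloor3k/2\rfloor-1$.
\end{theorem}

Theorem~\ref{thm:width} is an analogue of Neuen's theorem \cite{Neuen} that $\mathcal C^k$-equivalence preserves no homomorphism count from a graph of treewidth at least $k$. Together with \cite{Dvorak}, it shows that every homomorphism count preserved by $\IM k\bbP$ is already preserved by $\mathcal C^{\lfloor3k/2\rfloor}$-equivalence.

The main work is a new lower bound for the invertible-map game. Lichter \cite{Lichter} proved that Cai--F\"urer--Immerman (CFI) structures over $\bbZ_{2^i}$ fool the game in characteristic two if the base graph has large degree, girth, and connectivity. Dawar, Gr\"adel, and Lichter \cite{DGL} combined this with the treatment of the other characteristics in \cite{DGP}, and \cite{LPS} adapted the argument to particular planar graphs. We keep Lichter's choice of group and twist, but construct the similarity matrices differently. A tangle in the base graph provides a cocycle, and the Frobenius map makes a power of this cocycle trivial. No hypothesis on the base graph other than its branchwidth is needed. Gluing up to a power of Frobenius is a familiar device in algebraic geometry, see \cite{Keel,BS}; the version we use has an elementary proof.

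The motivation of \cite{LPS} was a question of \'O~Conghaile and Dawar \cite{OD}: is there a comonad that characterises IM-equivalence as co-Kleisli isomorphism, as the pebbling comonad \cite{ADW} does for counting logic? The negative answer in \cite{LPS} concerns comonads of \emph{finite rank} on graphs, because it passes through the Lov\'asz-type theorems of \cite{DJR,Reggio}. Theorem~\ref{thm:main} extends that answer to all $k\geq2$ and $Q\neq\emptyset$. Game comonads are normally defined for every relational signature, and in that setting we can drop the rank hypothesis.

\begin{theorem}\label{thm:comonad}
Let $\sigma$ be a signature with at least four binary relation symbols, let $k\geq2$, and let $\emptyset\neq Q\subseteq\bbP$. There is no comonad on the category of all $\sigma$-structures whose co-Kleisli isomorphism relation coincides with $\IM kQ$ on finite structures.
\end{theorem}

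Whether finite rank can also be dropped on the category of uncoloured graphs remains open.

\section{Preliminaries}

Signatures are finite and relational, with positive arities. Graphs are simple and undirected. Except in Section~\ref{sec:comonads}, all structures are finite. The universe of $\fA$ is $A$, and similarly for other letters. The \emph{Gaifman graph} of a structure joins distinct elements that occur together in a tuple of some relation. Treewidth, branchwidth, and $p$-rank of a structure refer to this graph.

\paragraph{Invertible-map equivalences.}
We define $\IM kQ$ by the game of Dawar and Holm \cite{DH}, in the form used in \cite{LPS}; for the corresponding logic see \cite{DGP}. It is played on structures $\fA$ and $\fB$ with $k$ pairs of pebbles, initially off the board. Duplicator loses at once if $|A|\neq|B|$. For $P\subseteq A^\ell\times A^\ell$, let $\chi^P$ be the $0/1$-matrix with support $P$. A round has three steps.
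\begin{enumerate}
\item Spoiler names $p\in Q$ and $\ell\geq1$ with $2\ell\leq k$, and lifts $2\ell$ pairs of pebbles, which may be on or off the board.
\item Duplicator presents partitions $\cP$ of $A^\ell\times A^\ell$ and $\cP'$ of $B^\ell\times B^\ell$, a bijection $f\colon\cP\to\cP'$, and an invertible matrix $S$ over $\bbF_p$ with $\chi^P=S\chi^{f(P)}S^{-1}$ for all $P\in\cP$.
\item Spoiler selects $P\in\cP$ and places the lifted pebbles on a tuple in $P$ and a tuple in $f(P)$.
\end{enumerate}
Duplicator loses if she cannot move or if the pebbles fail to define a partial isomorphism. We write $\fA\IM kQ\fB$ if she can avoid losing forever.

\begin{lemma}\label{lem:definable}
Suppose that Duplicator follows a winning strategy and presents the matrix $S$ in some round. Let $M\subseteq A^\ell\times A^\ell$ and $M'\subseteq B^\ell\times B^\ell$. Assume that $\bar b\in M\Leftrightarrow\bar b'\in M'$ whenever placing the lifted pebbles on $\bar b$ and $\bar b'$ gives a winning position for her. Then $\chi^M=S\chi^{M'}S^{-1}$.
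\end{lemma}
\begin{proof}
Every choice of $\bar b\in P$ and $\bar b'\in f(P)$ gives a winning position. So $M$ is a union of blocks, and $M'$ is the union of the corresponding blocks.
\end{proof}

The lemma applies whenever $M$ and $M'$ are defined by the same quantifier-free formula, with the pebbles left on the board as parameters. In particular, $\IM kQ$ preserves the $p$-rank if $k\geq2$ and $p\in Q$.

\paragraph{Homomorphism indistinguishability.}
The number of homomorphisms $\fF\to\fA$ is $\hom(\fF,\fA)$. For a graph class $\cF$, write $H\equiv_\cF H'$ if $\hom(F,H)=\hom(F,H')$ for all $F\in\cF$. The relations of the form $\equiv_\cF$ are the \emph{homomorphism indistinguishability relations}.

\paragraph{Branchwidth and tangles.}
A branch decomposition of a graph $G$ is a tree with degrees $1$ and $3$ whose leaves are the edges of $G$. Each tree edge splits $E(G)$ into two parts, and its order is the number of vertices incident with both parts. The \emph{branchwidth} $\bw(G)$ is the least possible maximum order, and it is $0$ if $|E(G)|\leq1$. Branchwidth is monotone under minors. If $\bw(G)>k\geq2$, then some component of $G$ has branchwidth greater than $k$.

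A \emph{separation} of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs with union $G$, and its order is $|V(G_1)\cap V(G_2)|$. A \emph{tangle of order $k+1$} is a set $\cT$ of separations of order at most $k$ such that
\begin{enumerate}
\item[(T1)] for each separation $(G_1,G_2)$ of order at most $k$, $\cT$ contains $(G_1,G_2)$ or $(G_2,G_1)$,
\item[(T2)] $G$ is not the union of the first entries of three (not necessarily distinct) members of $\cT$, and
\item[(T3)] $V(G_1)\neq V(G)$ for all $(G_1,G_2)\in\cT$.
\end{enumerate}

\begin{theorem}[{Robertson and Seymour \cite[Sections 4 and 5]{RS}}]\label{thm:RS}
Let $k\geq2$. A graph of branchwidth greater than $k$ has a tangle of order $k+1$. A graph of branchwidth at most $k$ has treewidth at most $\lfloor3k/2\rfloor-1$. For $n\geq3$, $\bw(K_n)=\lceil2n/3\rceil$.
\end{theorem}

We use tangles in the following standard form. Components are identified with their vertex sets.

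\begin{lemma}\label{lem:beta}
Let $\bw(G)>k\geq2$. To every $X\subseteq V(G)$ with $|X|\leq k$ one can assign a component $\beta(X)$ of $G-X$ such that
\begin{enumerate}
\item if $X\subseteq Y$, then $\beta(Y)\subseteq\beta(X)$, and
\item if each of $X_1,X_2,X_3$ lies in the union of the other two, then $\beta(X_1)\cap\beta(X_2)\cap\beta(X_3)\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cT$ be a tangle of order $k+1$. For a union $C$ of components of $G-X$, let $G_C$ consist of the vertices in $C\cup X$ and the edges meeting $C$. Then $(G-C,G_C)$ is a separation of order $|X|$. Call $C$ \emph{big} if this separation is in $\cT$. By (T1) and (T3), the union of all components is big. If $C\cup C'$ is big for disjoint $C$ and $C'$, then $C$ or $C'$ is big, by (T1), (T2), and the equality $(G-(C\cup C'))\cup G_C\cup G_{C'}=G$. The empty union is not big, by (T3). Hence some single component is big, and we let $\beta(X)$ be such a component.

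By (T2), some vertex lies in all three sets $\beta(X_i)$, or some edge meets all three. In the second case, one end $u$ of that edge lies in two of them, say in $\beta(X_1)\cap\beta(X_2)$. Then $u\notin X_1\cup X_2\supseteq X_3$. As $u$ is in or adjacent to $\beta(X_3)$, it is in $\beta(X_3)$. This proves Item~2. Applied to $X,Y,Y$, it shows that the connected set $\beta(Y)\subseteq V(G)\setminus X$ meets $\beta(X)$, which gives Item~1.
\end{proof}

\section{Homomorphisms to CFI-Like Structures}\label{sec:cfi}

We extend the CFI graphs of \cite{Furer,Roberson,LPS} so that an arbitrary structure can be twisted along a base graph. Let $\Gamma=\bbZ_q$, and let $G$ be a \emph{base graph}, that is, a connected graph with at least one edge. Write $E(u)$ for the set of edges at $u$. For $\gamma\in\Gamma$, the vector $\gamma u\in\Gamma^{V(G)}$ has entry $\gamma$ at $u$ and is zero elsewhere.

\begin{definition}\label{def:cfi}
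Let $\fD$ be a structure and let $o$ be a partial map from $D$ to $V(G)$. The structure $\widehat\fD$ has as elements the pairs $(d,x)$ with $d\in D$ and $x\in\Gamma^{E(o(d))}$, where $x$ is the empty vector if $o(d)$ is undefined. We call $o(d)$ the \emph{origin} of $(d,x)$. A tuple $((d_1,x_1),\dots,(d_r,x_r))$ is in $R^{\widehat\fD}$ if $(d_1,\dots,d_r)\in R^\fD$ and
\[
x_i(e)+x_j(e)=0\qquad\text{whenever $e=o(d_i)o(d_j)$ is an edge of $G$.}
\]
For $U\in\Gamma^{V(G)}$, the \emph{CFI structure} $\fD[U]$ is the substructure of $\widehat\fD$ induced by the elements without origin and the elements $(d,x)$ with $\sum_e x(e)=U(o(d))$.
\end{definition}

If $\fD$ is a graph, then so is $\fD[U]$. For $\fD=G$ and $o$ the identity, it is the graph $\mathsf{CFI}[\Gamma,G,U]$ of \cite{LPS}. The projection $(d,x)\mapsto d$ is a homomorphism $\fD[U]\to\fD$, and $d\mapsto(d,0)$ is a homomorphism $\fD\to\fD[0]$.

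A \emph{flow} $c$ assigns to each ordered pair $(u,v)$ of adjacent vertices of $G$ an element of $\Gamma$, such that $c(u,v)=-c(v,u)$. Define $c_u\in\Gamma^{E(u)}$ by $c_u(uv)=c(u,v)$, and $\partial c\in\Gamma^{V(G)}$ by $\partial c(u)=\sum_e c_u(e)$. A \emph{circulation} is a flow with $\partial c=0$. A flow is \emph{inside} $C\subseteq V(G)$ if it vanishes on all edges having an end outside $C$. Sending one unit along a path from $u$ to $v$ gives a \emph{unit flow} $c$ from $u$ to $v$, and $\partial c=1u-1v$.

The group of flows acts on $\widehat\fD$ by automorphisms: $c$ sends $(d,x)$ to $(d,x+c_{o(d)})$ and fixes the elements without origin. This automorphism maps $\fD[U]$ isomorphically onto $\fD[U+\partial c]$. If $c$ is inside $C$, then it fixes every element that has no origin in $C$.

A \emph{lift} of a homomorphism $\psi\colon\fF\to\fD$ is a homomorphism $\fF\to\fD[U]$ whose projection is $\psi$. The next two lemmas adapt known arguments. The first is due to Roberson \cite{Roberson} and was extended to abelian groups in \cite{LPS}. The second is the cops-and-robber argument of \cite{DR,Neuen}.

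\begin{lemma}\label{lem:lifts}
Let $\psi\colon\fF\to\fD$ be a homomorphism.
\begin{enumerate}
\item The number of lifts of $\psi$ to $\fD[0]$ is positive. The number of lifts to $\fD[U]$ equals this number or is zero.
\item Suppose that $G$ is a subgraph of the Gaifman graph of $\fF$ and that $o(\psi(u))=u$ for all $u\in V(G)$. If $\sum_uU(u)\neq0$, then $\psi$ has no lift to $\fD[U]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $a\mapsto(\psi(a),x_a)$ that are lifts to $\fD[U]$ are the solutions of a system of linear equations in the $x_a$. The associated homogeneous system describes the lifts to $\fD[0]$. This gives Item~1. In Item~2, a lift satisfies $x_u(uv)+x_v(uv)=0$ for all $uv\in E(G)$. Summing over all edges gives $\sum_uU(u)=0$.
\end{proof}

\begin{lemma}\label{lem:treewidth}
Let $\bw(G)>m\geq2$, $w\in V(G)$, and $\gamma\in\Gamma$. If $\fF$ has treewidth less than $m$, then every homomorphism $\psi\colon\fF\to\fD$ lifts to $\fD[\gamma w]$. Hence $\hom(\fF,\fD[\gamma w])=\hom(\fF,\fD[0])$.
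\end{lemma}
\begin{proof}
Take $\beta$ from Lemma~\ref{lem:beta} and a rooted tree decomposition of $\fF$ with bags $B_s$ of size at most $m$. Put $X_s=o(\psi(B_s))$ and choose $w_s\in\beta(X_s)$. We define flows $c^s$ with $\partial c^s=\gamma w-\gamma w_s$. At the root, take $\gamma$ times a unit flow from $w$ to $w_s$. For a child $s'$ of $s$, add to $c^s$ the $\gamma$-fold of a unit flow from $w_s$ to $w_{s'}$ inside $\beta(X_s\cap X_{s'})$.

Map $a\in B_s$ to $c^s\cdot(\psi(a),0)$. This element lies in $\fD[\gamma w]$ because $w_s\notin X_s$. It does not depend on $s$, because each added flow fixes the elements with origin in $X_s\cap X_{s'}$. The map is a homomorphism on every bag, so it is a lift. The counts agree by Lemma~\ref{lem:lifts}.
\end{proof}

Rank logic is known to distinguish CFI graphs over prime fields \cite{DGHL}. To reach $k=2$, we need that the rank of the uncoloured adjacency matrix already does so.

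Let $p$ be a prime. Let $G$ be a connected cubic bipartite graph, and let $w\in V(G)$. Such graphs have unbounded branchwidth, as hexagonal tilings of the torus show. Let $G^\bullet$ be the graph on $V(G)\cup E(G)$ obtained by subdividing every edge once. For $b\in\bbF_p$, let $H_b=G^\bullet[bw]$, where $\Gamma=\bbZ_p$, the base graph is $G^\bullet$, and $o$ is the identity. After negating the vectors on the side of $G$ that does not contain $w$, this graph has the following description. Its vertices are
\begin{itemize}
\item the pairs $(e,a)$ with $e\in E(G)$ and $a\in\bbF_p$, and
\item the pairs $(u,x)$ with $u\in V(G)$, $x\in\bbF_p^{E(u)}$, and $\sum_e x(e)=b\delta_{u=w}$.
\end{itemize}
Its edges join $(u,x)$ to $(e,x(e))$ for each $e\in E(u)$.

\begin{lemma}\label{lem:rank}
The graphs $H_0$ and $H_1$ have different $p$-ranks.
\end{lemma}
\begin{proof}
The $p$-rank of $H_b$ is twice the rank of its biadjacency matrix, with rows $(u,x)$ and columns $(e,a)$. The kernel of this matrix consists of the families of functions $f_e\colon\bbF_p\to\bbF_p$ with $\sum_{e\in E(u)}f_e(x(e))=0$ for all vertices $(u,x)$.

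Let $e\neq e'$ be edges at $u$. Since there is a third edge at $u$, the values $x(e)$ and $x(e')$ can be prescribed freely. Comparing the choices $(a+1,a')$ and $(a,a'+1)$ gives
\[
f_e(a+1)-f_e(a)=f_{e'}(a'+1)-f_{e'}(a')\qquad\text{for all }a,a'\in\bbF_p.
\]
As $G$ is connected, all these differences have a common value $\lambda$, and so $f_e(a)=\lambda a+\mu_e$. Such a family is in the kernel if and only if $\sum_{e\in E(u)}\mu_e=-\lambda b\delta_{u=w}$ for all $u$. Summing these equations over either side of $G$ yields $\lambda b=0$. Thus $\lambda$ is free for $b=0$ and is zero for $b=1$, while the condition on $\mu$ is the same in both cases. The dimensions of the two kernels differ by one.
\end{proof}

\section{Invertible-Map Equivalence and Branchwidth}\label{sec:im}

Our theorems rest on the following lower bound, whose proof concludes this section.

\begin{lemma}\label{lem:key}
Let $k\geq2$ and let $G$ be a base graph with $\bw(G)>k$. Put $N=2^{|V(G)|}$, $t=N^{N^2}$, and $\Gamma=\bbZ_{2t}$. Then $\fD[0]\IM k\bbP\fD[tw]$ for all $\fD$ and $o$ as in Definition~\ref{def:cfi} and all $w\in V(G)$.
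\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
For Item~1, let $G$ be a component of $F$ with $\bw(G)>k$. Take $\fD=F$, and let $o$ be the identity on $V(G)$ and undefined elsewhere. Then $F[0]\IM k\bbP F[tw]$ by Lemma~\ref{lem:key}. By Lemma~\ref{lem:lifts}, no homomorphism $F\to F$ has more lifts to $F[tw]$ than to $F[0]$, and the identity has strictly fewer. Hence $\hom(F,F[tw])<\hom(F,F[0])$.

For Item~2, we write the homomorphism count as the trace of a product of three matrices, as Ne\v set\v ril and Poljak \cite{NP} do for cliques. Let $H\IM k\bbP H'$ and $\ell=\lfloor k/2\rfloor$. The two graphs have equally many vertices, so we may add isolated vertices to $F$ until it has $k+\ell=\lfloor3k/2\rfloor$ vertices.

Suppose that $k$ is even. Split $V(F)$ into lists $V_1,V_2,V_3$ of length $\ell$, with indices taken modulo $3$. Let $M_i$ be the $0/1$-matrix whose entry at $(\bar y,\bar z)\in V(H)^\ell\times V(H)^\ell$ says whether $V_i\mapsto\bar y$, $V_{i+1}\mapsto\bar z$ is a homomorphism from the subgraph induced by these two lists. Every edge of $F$ lies in one of the three subgraphs, so $\hom(F,H)=\tr(M_1M_2M_3)$. By Lemma~\ref{lem:definable}, the $M_i$ are simultaneously similar over every $\bbF_p$ to the corresponding matrices for $H'$. The two counts therefore agree modulo every prime and are equal.

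If $k$ is odd, then one vertex $r$ of $F$ is left over. Let $h(a)$ be the number of homomorphisms $F\to H$ with $r\mapsto a$, and define $h'$ likewise for $H'$. Adding $r\mapsto a$ to the definition of each $M_i$ gives $h(a)=\tr(M_1M_2M_3)$. If a pebble pair lies on $a$ and $a'$ in a winning position for Duplicator, then Spoiler may lift the other $2\ell$ pairs, and the argument above gives $h(a)=h'(a')$. Now let Spoiler lift two pairs in the first round. For every $n$, Lemma~\ref{lem:definable} applies to the sets $\{(a,a)\mid h(a)=n\}$ and $\{(a',a')\mid h'(a')=n\}$. Their diagonal matrices have the same rank, so the sets have the same size. Thus $\sum_ah(a)=\sum_{a'}h'(a')$.

The final assertion follows from Theorem~\ref{thm:RS}, since $K_{\lfloor3k/2\rfloor}$ has branchwidth $k$ and treewidth $\lfloor3k/2\rfloor-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\equiv_\cF$ is implied by $\IM k\bbP$, where we may assume $k\geq2$. By Theorem~\ref{thm:width}, every graph in $\cF$ has treewidth less than $2k$. Let $p$ be any prime, and construct $H_0$ and $H_1$ from a connected cubic bipartite graph $G$ with $\bw(G)>2k$. Then also $\bw(G^\bullet)>2k$, so $H_0\equiv_\cF H_1$ by Lemma~\ref{lem:treewidth}. By Lemma~\ref{lem:rank}, $\equiv_\cF$ does not preserve the $p$-rank. This is the second statement. The first follows because $\IM kQ$ is implied by $\IM k\bbP$ and preserves the $p$-rank for $p\in Q$.
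\end{proof}

We turn to Lemma~\ref{lem:key}. Its algebraic ingredient is a Chinese remainder theorem that holds up to a power of Frobenius.

\begin{lemma}\label{lem:crt}
Let $R$ be a commutative ring of characteristic $2$, let $N$ be a power of $2$, and let $1\leq n\leq N$. Let $J_1,\dots,J_n$ be ideals and let $a_1,\dots,a_n\in R$ satisfy $a_i\equiv a_j\pmod{J_i+J_j}$ for all $i,j$. Then there is $a\in R$ with $a\equiv a_i^{N^N}\pmod{J_i}$ for all $i$.
\end{lemma}
\begin{proof}
By induction on $r\leq n$, we find $a$ with $a\equiv a_i^{N^r}\pmod{J_i}$ for all $i\leq r$. For $r=1$, take $a_1^N$. Given $a$ for some $r<n$, the element $b=a-a_{r+1}^{N^r}$ lies in $J_i+J_{r+1}$ for every $i\leq r$. Since $r\leq N$,
\[
b^N\in\prod_{i\leq r}(J_i+J_{r+1})\subseteq J_1\cdots J_r+J_{r+1}.
\]
Write $b^N=b_1+b_2$ with $b_1\in J_1\cdots J_r$ and $b_2\in J_{r+1}$. Raising to the $N$-th power is additive, so
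\[
a^N-b_1=a_{r+1}^{N^{r+1}}+b_2.
\]
This element is as required for $r+1$. Finally, raise the element found for $r=n$ to the power $N^{N-n}$.
\end{proof}

For a finite abelian group $K$ and $c\in K$, write $[c]$ for the corresponding element of the group algebra $\bbF_p[K]$, so that $[c+c']=[c][c']$.

\begin{lemma}\label{lem:glue}
Let $N$ be a power of $2$ and $t=N^{N^2}$. Let $K$ be a finite abelian $2$-group with subgroups $K_i$, indexed by a non-empty set of size at most $N$. Suppose that elements $g_{ij}\in K$ satisfy
\begin{equation}\label{eq:cocycle}
g_{ij}+g_{jl}-g_{il}\in K_i+K_j+K_l\qquad\text{for all }i,j,l.
\end{equation}
Let $p$ be any prime, and let $I_i$ be the ideal of $R=\bbF_p[K]$ generated by the elements $[c]-1$ with $c\in K_i$. Then there are units $s_i\in R$ with
\[
s_j\equiv[tg_{ij}]\,s_i\pmod{I_i+I_j}\qquad\text{for all }i,j.
\]
\end{lemma}
\begin{proof}
By repeating indices, we may take the index set to be $\{1,\dots,N\}$. Note that $[c]\equiv1$ modulo $I_i+I_j+I_l$ for all $c\in K_i+K_j+K_l$. Also, \eqref{eq:cocycle} implies $g_{ii}\in K_i$ and $g_{ij}+g_{ji}\in K_i+K_j$.

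Let $p$ be odd. As in \cite{DGP}, we use Maschke's theorem: $R$ is a product of fields. Every ideal is a product of some of these fields, so we can define the $s_i$ in each factor separately. Fix a factor, and call $i$ \emph{active} if $I_i$ has zero component in it. The congruence for $i,j$ constrains this factor only if both indices are active. If no index is active, use the component $1$ for all $s_i$. Otherwise fix an active index $l$, and give $s_i$ the component of $[tg_{li}]$. For active $i$ and $j$, the element $[g_{li}+g_{ij}-g_{lj}]$ has component $1$, as required. All chosen components are non-zero, so the $s_i$ are units.

Let $p=2$ and put $m=N^N$. By induction on $n\leq N$, we find $s_1,\dots,s_n$ with coefficient sum $1$ such that
\[
s_j\equiv[g_{ij}]^{m^n}s_i\pmod{I_i+I_j}\qquad\text{for all }i,j\leq n.
\]
For $n=1$, take $s_1=1$. Given $s_1,\dots,s_n$ with $n<N$, put $a_i=[g_{i,n+1}]^{m^n}s_i$ and $J_i=I_i+I_{n+1}$ for $i\leq n$. Modulo $J_i+J_j$, the induction hypothesis and \eqref{eq:cocycle} give
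\[
a_j\equiv[g_{ij}+g_{j,n+1}]^{m^n}s_i\equiv a_i.
\]
By Lemma~\ref{lem:crt}, there is $a\in R$ with $a\equiv[g_{i,n+1}]^{m^{n+1}}s_i^m\pmod{I_i+I_{n+1}}$ for all $i\leq n$. All elements of $I_1+I_{n+1}$ have coefficient sum $0$, so $a$ has coefficient sum $1$. The family $s_1^m,\dots,s_n^m,a$ thus completes the induction step; the congruences with first index $n+1$ follow from the two consequences of \eqref{eq:cocycle} noted above.

For $n=N$, the exponent is $m^N=t$. Finally, $|K|$ is a power of $2$, so $s^{|K|}$ equals the coefficient sum of $s$ for every $s\in\bbF_2[K]$. Hence the $s_i$ are units.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take $\beta$ from Lemma~\ref{lem:beta} and put $\fA=\fD[0]$. For a tuple $\bar a$, let $o(\bar a)$ be the set of origins of its entries. Duplicator maintains the following invariant, up to replacing the second structure by an isomorphic copy:
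\begin{quote}
The second structure is $\fB=\fD[tw]$ for some vertex $w$, the pebbles lie on the same tuple $\bar a$ in both structures, and $w\in\beta(o(\bar a))$.
\end{quote}
The invariant holds initially, as $\beta(\emptyset)=V(G)$, and we have $|A|=|B|$. It implies that the pebbles define a partial isomorphism, because $\fA$ and $\fB$ are induced substructures of $\widehat\fD$.

Let Spoiler name $p$ and $\ell$ and lift $2\ell$ pairs. From now on, $\bar a$ denotes the tuple that remains pebbled, and $Z=o(\bar a)$. Then $|Z|\leq k-2\ell$ and $w\in\beta(Z)$. Let $\cX$ be the family of all $X$ with $Z\subseteq X\subseteq V(G)$ and $|X\setminus Z|\leq\ell$. We have $|\cX|\leq N$, and $|X\cup Y|\leq k$ for all $X,Y\in\cX$.

Let $K$ be the group of circulations inside $\beta(Z)$. It is an abelian $2$-group that acts on $\fA$ and on $\fB$ and fixes $\bar a$. For $X\in\cX$, let $K_X\leq K$ be the group of circulations inside $\beta(X)$. Choose vertices $w_X\in\beta(X)$ and $w_{XY}=w_{YX}\in\beta(X\cup Y)$ for all $X,Y\in\cX$. Choose unit flows
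\[
\pi_X\text{ from $w$ to $w_X$ inside }\beta(Z),\qquad
\pi_{XY}\text{ from $w_X$ to $w_{XY}$ inside }\beta(X),
\]
and define
\[
g_{XY}=\pi_X+\pi_{XY}-\pi_{YX}-\pi_Y\in K.
\]

\begin{claim}\label{cl:cocycle}
For all $X,Y,W\in\cX$, we have $g_{XY}+g_{YW}-g_{XW}\in K_X+K_Y+K_W$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:beta}, some vertex $v$ lies in $\beta(X\cup Y)\cap\beta(Y\cup W)\cap\beta(X\cup W)$. Let $\tau_{XY}$ be a unit flow from $w_{XY}$ to $v$ inside $\beta(X\cup Y)$, and choose $\tau_{YW}$ and $\tau_{XW}$ in the same way. Then
\begin{align*}
\pi_{XY}+\tau_{XY}-\tau_{XW}-\pi_{XW}&\in K_X,\\
\pi_{YW}+\tau_{YW}-\tau_{XY}-\pi_{YX}&\in K_Y,\\
\pi_{WX}+\tau_{XW}-\tau_{YW}-\pi_{WY}&\in K_W,
\end{align*}
and the sum of these three circulations is $g_{XY}+g_{YW}-g_{XW}$.
\end{proof}

Let $R=\bbF_p[K]$, and let $I_X$ be the ideal associated with $K_X$. Lemma~\ref{lem:glue} provides units $s_X\in R$ with
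\begin{equation}\label{eq:units}
s_Y[-tg_{XY}]-s_X\in I_X+I_Y\qquad\text{for all }X,Y\in\cX.
\end{equation}

We now define Duplicator's partitions. Let $A_X=\{\bar y\in A^\ell\mid Z\cup o(\bar y)=X\}$, and define $B_X$ likewise. These sets partition $A^\ell$ and $B^\ell$, they are $K$-invariant, and $K_X$ acts trivially on $A_X$ and $B_X$. The flow $t\pi_X$ maps $\fA$ onto $\fD[tw-tw_X]$, which differs from $\fB$ only in the elements with origin $w_X\notin X$. So it maps $A_X$ bijectively onto $B_X$. Together, these maps form a $K$-equivariant bijection $\phi\colon A^\ell\to B^\ell$.

Put $c_{XY}=t(\pi_X+\pi_{XY})$. Since $\pi_{XY}$ is inside $\beta(X)$, this flow acts on $A_X$ as $\phi$. Since $c_{XY}=t(g_{XY}+\pi_Y+\pi_{YX})$, it acts on $A_Y$ as $\phi$ followed by $tg_{XY}$. It therefore gives a $K$-equivariant bijection $A_X\times A_Y\to B_X\times B_Y$. Duplicator presents the partitions $\cP$ and $\cP'$ into $K$-orbits, and the bijection
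\[
f(P)=c_{XY}\cdot P\qquad\text{for }P\subseteq A_X\times A_Y.
\]

Next we construct the similarity matrix. The spaces $\bbF_p^{A^\ell}=\bigoplus_X\bbF_p^{A_X}$ and $\bbF_p^{B^\ell}=\bigoplus_X\bbF_p^{B_X}$ are $R$-modules, and $\phi$ extends to an isomorphism between them. Let $L\colon\bbF_p^{A^\ell}\to\bbF_p^{B^\ell}$ act on the summand $\bbF_p^{A_X}$ as $s_X\phi$. It is invertible because the $s_X$ are units.

Let $P\subseteq A_X\times A_Y$ be an orbit. The matrix $\chi^P$ maps $\bbF_p^{A_Y}$ into $\bbF_p^{A_X}$ and vanishes on all other summands, and the same holds for $\chi^{f(P)}$ with $B$ in place of $A$. Both maps are $R$-linear, as $P$ and $f(P)$ are $K$-invariant. The ideal $I_X$ annihilates $\bbF_p^{A_X}$, and $I_Y$ annihilates $\bbF_p^{A_Y}$. Consequently
\begin{equation}\label{eq:kill}
(I_X+I_Y)\,\chi^P=0.
\end{equation}
The description of the action of $c_{XY}$ gives $\chi^{f(P)}[tg_{XY}]\phi=\phi\chi^P$. Using \eqref{eq:units} and \eqref{eq:kill}, we obtain
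\[
\chi^{f(P)}L=s_Y\,\chi^{f(P)}\phi=s_Y[-tg_{XY}]\,\phi\chi^P=s_X\,\phi\chi^P=L\chi^P.
\]
Hence $S=L^{-1}$ makes Duplicator's move legal.

Finally, let Spoiler place the pebbles on $\bar b\in P\subseteq A_X\times A_Y$ and $\bar b'\in f(P)$. Then $\bar b'=c\cdot\bar b$ for some $c\in c_{XY}+K$. The flow $c$ is inside $\beta(Z)$, so it fixes $\bar a$, and $\partial c=tw-tw_{XY}$. Thus $-c$ is an isomorphism from $\fB$ onto $\fD[tw_{XY}]$ that sends $\bar a\bar b'$ to $\bar a\bar b$. Since $o(\bar a\bar b)=X\cup Y$ and $w_{XY}\in\beta(X\cup Y)$, the invariant is restored.
\end{proof}

\begin{remark}
Duplicator also survives if Spoiler may in addition play rounds of the bijective $k$-pebble game, lifting a single pair. She then uses the bijection $\phi$ constructed above for $\ell=1$, and $-t\pi_X$ restores the invariant. So our results are unaffected if the logic is given counting quantifiers that may be applied with $k-1$ parameters.
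\end{remark}

\section{Comonads}\label{sec:comonads}

In this section, structures may be infinite. Let $(\bbC,\epsilon,\delta)$ be a comonad on the category of graphs or of $\sigma$-structures. A \emph{co-Kleisli morphism} from $\fA$ to $\fB$ is a homomorphism $f\colon\bbC\fA\to\fB$. Its composite with $g\colon\bbC\fB\to\fD$ is $g\circ f^*$, where $f^*=\bbC f\circ\delta$, and the identities are given by $\epsilon$.

For a finite-rank comonad on graphs, co-Kleisli isomorphism of finite graphs is a homomorphism indistinguishability relation \cite{DJR,Reggio}; see also \cite[Section~5]{LPS}. So Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
For $k\geq2$ and $\emptyset\neq Q\subseteq\bbP$, no finite-rank comonad on the category of graphs has $\IM kQ$ as its co-Kleisli isomorphism relation on finite graphs.
\end{corollary}

To treat arbitrary comonads, we argue directly. The first step shows that a comonad which identifies IM-equivalent structures has many co-Kleisli morphisms. It is valid both for graphs and for $\sigma$-structures.

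\begin{lemma}\label{lem:morphisms}
Let $k\geq2$, and suppose that any two $\IM k\bbP$-equivalent finite structures are isomorphic in the co-Kleisli category of $\bbC$. Let $\fA$ and $\fT$ be finite. If every finite structure of branchwidth at most $k$ with a homomorphism to $\fA$ also has one to $\fT$, then there is a homomorphism $\bbC\fA\to\fT$.
\end{lemma}
\begin{proof}
Call a finite structure $\fD$ \emph{reachable} if there is a homomorphism $\bbC\fA\to\fD$. The structure $\fA$ is reachable via $\epsilon$. Reachability is passed on along homomorphisms and along co-Kleisli morphisms, and hence to $\IM k\bbP$-equivalent structures.

\begin{claim}\label{cl:unravel}
For every reachable $\fD$, there are a reachable $\fD'$ and a homomorphism $\rho\colon\fD'\to\fD$ such that every substructure of $\fD'$ on which $\rho$ is injective has branchwidth at most $k$.
\end{claim}
\begin{proof}
List as $G_1,\dots,G_r$ all connected graphs of branchwidth greater than $k$ whose vertex set is a subset of $D$. Let $\fD_0=\fD$ and let $\rho_0$ be the identity. Given $\rho_{j-1}\colon\fD_{j-1}\to\fD$, apply Lemma~\ref{lem:key} to $\fD_{j-1}$ and the base graph $G_j$. As origin map, use the restriction of $\rho_{j-1}$ to the preimage of $V(G_j)$. Let $\fD_j$ be the resulting structure $\fD_{j-1}[tw]$, and let $\rho_j$ be its projection followed by $\rho_{j-1}$. Since $\fD_{j-1}\to\fD_{j-1}[0]\IM k\bbP\fD_j$, every $\fD_j$ is reachable. Put $\fD'=\fD_r$ and $\rho=\rho_r$.

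Let $\rho$ be injective on a substructure $\fF$, and identify the elements of $\fF$ with their images in $D$. If $\fF$ has branchwidth greater than $k$, then some component of its Gaifman graph is one of the $G_j$. The projection $\fF\to\fD_j$ lifts the projection $\fF\to\fD_{j-1}$. This contradicts Item~2 of Lemma~\ref{lem:lifts}.
\end{proof}

Since $\fT$ is finite, compactness reduces the lemma to showing that every non-empty finite substructure $\fX$ of $\bbC\fA$ maps to $\fT$. Let $n=|X|$. Applying Claim~\ref{cl:unravel} $n$ times gives reachable structures
\[
\fA=\fA_0\leftarrow\fA_1\leftarrow\dots\leftarrow\fA_n.
\]
Choose a homomorphism $h_n\colon\fX\to\fA_n$, and let $h_i\colon\fX\to\fA_i$ be its composites with these maps. Then $1\leq|h_0(X)|\leq\dots\leq|h_n(X)|\leq n$, so $|h_i(X)|=|h_{i+1}(X)|$ for some $i$. The map $\fA_{i+1}\to\fA_i$ is then injective on the substructure $\fF$ induced by $h_{i+1}(X)$. Hence $\fF$ has branchwidth at most $k$. As $\fF$ maps to $\fA$, it maps to $\fT$, and so does $\fX$.
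\end{proof}

The second step turns a co-Kleisli morphism into an isomorphism. We compare a system of linear equations with its homogeneous version, as in \cite{ABD}, and use that a solution of the former translates one solution set onto the other.

\begin{proof}[Proof of Theorem~\ref{thm:comonad}]
Suppose that $\bbC$ is such a comonad. Then it satisfies the hypothesis of Lemma~\ref{lem:morphisms}. Let $R_1,\dots,R_4\in\sigma$ be binary; all other relations will be empty. Fix $p\in Q$ and a connected cubic bipartite graph $G$ with $\bw(G)>2k$. Let $w$, $G^\bullet$, $H_0$, and $H_1$ be as in Lemma~\ref{lem:rank}.

Number the edges at each $u\in V(G)$ as $e_1(u),e_2(u),e_3(u)$. The structure $\fA$ has universe $V(G)\cup E(G)$. It contains each pair $(u,e_j(u))$ in $R_j$, except that $(w,e_1(w))$ is put into $R_4$ instead of $R_1$. Its Gaifman graph is $G^\bullet$. For $b\in\{0,1\}$, the structure $\fT_b$ has universe $\{y\in\bbF_p^3\mid y_1+y_2+y_3=0\}$ and relations
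\[
R_j=\{(y,z)\mid y_j=z_1\}\quad(j=1,2,3),\qquad R_4=\{(y,z)\mid y_1+b=z_1\}.
\]

In $\fA\times\fT_b$, rename $(u,y)$ as $(u,x)$, where $x=y+b\delta_{u=w}(1,0,0)$ is read as a vector indexed by $E(u)$. This shows that the Gaifman graph of $\fA\times\fT_b$ is $H_b$ with every vertex $(e,a)$ replaced by the $p$ twins $(e,z)$ with $z_1=a$. Duplicating rows and columns does not change the rank. By Lemma~\ref{lem:rank},
\begin{equation}\label{eq:inequivalent}
\fA\times\fT_0\not\IM kQ\fA\times\fT_1.
\end{equation}

Consider the CFI structure $\fA[1w]$ over $\bbZ_p$, with base graph $G^\bullet$ and $o$ the identity. It is the graph $H_1$ with edges directed and labelled as in $\fA$. It maps homomorphically to $\fT_1$ by
\[
(u,x)\mapsto x-\delta_{u=w}(1,0,0),\qquad(e,a)\mapsto(a,-a,0).
\]
A finite structure of branchwidth at most $k$ has treewidth less than $2k$. If it maps to $\fA$, then it maps to $\fA[1w]$ by Lemma~\ref{lem:treewidth}, and hence to $\fT_1$. Lemma~\ref{lem:morphisms} thus yields a homomorphism $h\colon\bbC\fA\to\fT_1$.

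Addition is a homomorphism $\fT_0\times\fT_1\to\fT_1$, and subtraction is a homomorphism $\fT_1\times\fT_1\to\fT_0$. Writing $\pr_1,\pr_2$ for the product projections, we therefore obtain homomorphisms
\begin{align*}
f&=\langle\,\pr_1\circ\epsilon,\ \pr_2\circ\epsilon+h\circ\bbC\pr_1\,\rangle\colon\ \bbC(\fA\times\fT_0)\to\fA\times\fT_1,\\
g&=\langle\,\pr_1\circ\epsilon,\ \pr_2\circ\epsilon-h\circ\bbC\pr_1\,\rangle\colon\ \bbC(\fA\times\fT_1)\to\fA\times\fT_0.
\end{align*}
The comonad laws give $\epsilon\circ f^*=f$ and $\bbC\pr_1\circ f^*=\bbC(\pr_1\circ\epsilon)\circ\delta=\bbC\pr_1$. It follows that
\[
g\circ f^*=\langle\,\pr_1\circ\epsilon,\ \pr_2\circ\epsilon+h\circ\bbC\pr_1-h\circ\bbC\pr_1\,\rangle=\epsilon,
\]
and symmetrically $f\circ g^*=\epsilon$. So $\fA\times\fT_0$ and $\fA\times\fT_1$ are isomorphic in the co-Kleisli category, which contradicts \eqref{eq:inequivalent}.
\end{proof}

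\section{Conclusion}

Apart from the degenerate cases, no invertible-map equivalence is a homomorphism indistinguishability relation. The homomorphism counts preserved by $\IM k\bbP$ come from graphs of branchwidth at most $k$, whereas a single rank computation distinguishes graphs that agree on all such counts. The same lower bound excludes comonads of arbitrary rank on structures with four binary relations.

Two questions remain. First, Theorem~\ref{thm:width} gives the optimal bounds on branchwidth and treewidth, and it decides exactly which clique counts are preserved. It does not say which of the other graphs of branchwidth at most $k$ have a preserved count. Second, we have not removed the finite-rank hypothesis on the category of uncoloured graphs. Lemma~\ref{lem:morphisms} holds there, but the last step of Theorem~\ref{thm:comonad} uses several relations to encode linear equations in the structures $\fT_b$.

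\begin{thebibliography}{99}
\small

\bibitem{ADW} S. Abramsky, A. Dawar, and P. Wang. The pebbling comonad in finite model theory. In \emph{LICS}, 2017.

\bibitem{ABD} A. Atserias, A. Bulatov, and A. Dawar. Affine systems of equations and counting infinitary logic. \emph{Theor. Comput. Sci.}, 410(18):1666--1683, 2009.

\bibitem{BS} B. Bhatt and P. Scholze. Projectivity of the Witt vector affine Grassmannian. \emph{Invent. Math.}, 209:329--423, 2017.

\bibitem{CFI} J.-Y. Cai, M. F\"urer, and N. Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12(4):389--410, 1992.

\bibitem{DGL} A. Dawar, E. Gr\"adel, and M. Lichter. Limitations of the invertible-map equivalences. \emph{J. Log. Comput.}, 33(5):961--969, 2023.

\bibitem{DGP} A. Dawar, E. Gr\"adel, and W. Pakusa. Approximations of isomorphism and logics with linear-algebraic operators. In \emph{ICALP}, 2019. arXiv:1902.06648.

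\bibitem{DGHL} A. Dawar, M. Grohe, B. Holm, and B. Laubner. Logics with rank operators. In \emph{LICS}, 2009.

\bibitem{DH} A. Dawar and B. Holm. Pebble games with algebraic rules. In \emph{ICALP}, 2012. arXiv:1205.0913.

\bibitem{DJR} A. Dawar, T. Jakl, and L. Reggio. Lov\'asz-type theorems and game comonads. In \emph{LICS}, 2021.

\bibitem{DR} A. Dawar and D. Richerby. The power of counting logics on restricted classes of finite structures. In \emph{CSL}, 2007.

\bibitem{DGR} H. Dell, M. Grohe, and G. Rattan. Lov\'asz meets Weisfeiler and Leman. In \emph{ICALP}, 2018.

\bibitem{Axioms} J. van Dobben de Bruyn, J. Marqu\`es, D. E. Roberson, T. Seppelt, G. L. Spitzer, and P. Zeman. Topological and geometric perspectives on homomorphism indistinguishability. arXiv:2610.07927, 2026.

\bibitem{Dvorak} Z. Dvo\v r\'ak. On recognizing graphs by numbers of homomorphisms. \emph{J. Graph Theory}, 64(4):330--342, 2010.

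\bibitem{Furer} M. F\"urer. Weisfeiler--Lehman refinement requires at least a linear number of iterations. In \emph{ICALP}, 2001.

\bibitem{Keel} S. Keel. Basepoint freeness for nef and big line bundles in positive characteristic. \emph{Ann. of Math.}, 149(1):253--286, 1999.

\bibitem{Lichter} M. Lichter. Separating rank logic from polynomial time. \emph{J. ACM}, 70(2), 2023.

\bibitem{LPS} M. Lichter, B. Pago, and T. Seppelt. Limitations of game comonads for invertible-map equivalence via homomorphism indistinguishability. In \emph{CSL}, LIPIcs 288, 36:1--36:19, 2024. arXiv:2308.05693.

\bibitem{MR} L. Man\v cinska and D. E. Roberson. Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs. In \emph{FOCS}, 2020.

\bibitem{NP} J. Ne\v set\v ril and S. Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.}, 26(2):415--419, 1985.

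\bibitem{Neuen} D. Neuen. Homomorphism-distinguishing closedness for graphs of bounded tree-width. In \emph{STACS}, 2024.

\bibitem{OD} A. \'O Conghaile and A. Dawar. Game comonads \& generalised quantifiers. In \emph{CSL}, 2021.

\bibitem{Reggio} L. Reggio. Polyadic sets and homomorphism counting. \emph{Adv. Math.}, 410, 2022.

\bibitem{Roberson} D. E. Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. arXiv:2206.10321, 2022.

\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B}, 52(2):153--190, 1991.

\bibitem{Seppelt} T. Seppelt. Logical equivalences, homomorphism indistinguishability, and forbidden minors. In \emph{MFCS}, 2023. arXiv:2302.11290.

\end{thebibliography}

\end{document}
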